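# The weight is a volume: a short proof of the weighted Stanley nonnegativity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bajo, Davis, De Loera, Garber, Garzón Mora, Jochemko and Yu extended Stanley's nonnegativity theorem to Ehrhart series with polynomial weights. We give a short, self-contained proof. A product of nonnegative linear forms is the volume of a box, and these boxes are the fibres of a polyhedral cone. Tiling that cone by parallelepipeds exhibits each weighted $h^*$-coefficient as a sum of volumes. Reflecting the tiles proves the second half of the theorem, and extends it to every nonnegative homogeneous weight. The same picture gives both of their monotonicity theorems.

## 1. The theorem and its history

Let $P\subset\mathbb R^d$ be a nonempty rational polytope, and let $q$ be a positive integer such that $qP$ has integer vertices. Let
$$C=C_P=\operatorname{cone}(P\times\{1\})\subset\mathbb R^{d+1},$$
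and call $\operatorname{ht}x=x_{d+1}$ the *height* of $x$. We write $A^\circ$ for the relative interior of $A$, and $\mathbb N=\{0,1,2,\dots\}$.

Let $w$ be a form (a real homogeneous polynomial) of degree $m$ on $\mathbb R^{d+1}$. Put $D=\dim P+m+1$ and
$$h_{P,w}(t)=(1-t^q)^{D}\sum_{x\in C\cap\mathbb Z^{d+1}}w(x)\,t^{\operatorname{ht}x}.\tag{1}$$
For the least possible $q$, the *denominator* of $P$, this is the weighted $h^*$-polynomial $h^*_{P,w}$ of [2].

**Theorem 1.** *The series $h_{P,w}$ is a polynomial of degree less than $qD$. Moreover:*

*(a) If $w$ is a nonnegative linear combination of products of $m$ linear forms, each factor nonnegative on $C$, then all coefficients of $h_{P,w}$ are nonnegative.*

*(b) If $w\ge0$ on $C$, then $h_{P,w}(t)\ge0$ for all real $t\geq 0$.*

### Previous work

The case $w=1$ is Stanley's theorem [14]. The main theorem of Bajo et al. [2, Theorem 2.6] consists of (a), together with (b) for weights in a smaller class $S_P$. This class consists of the sums of products of linear forms in which each product is nonnegative on $C$.

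Theirs is the only proof of the full theorem that I know. For (a), it decomposes $C$ into half-open simplicial cones and expands the weight on each cone over ordered set partitions. It then sums the resulting series in terms of parametrized Eulerian polynomials, whose nonnegativity it takes from a theorem of Brenti. For (b), it cuts $P$ along the zero sets of the linear factors, applies (a) to the pieces with a larger denominator, and divides out the extra factors. Irrational forms are reached by a limit.

Weighted counts have also been converted into lattice-point counts in higher dimension [1, 7, 9, 10]. In particular, the lift used below appears in De Loera, Valencia, Villarreal and Wang [9]. They combine it with Stanley's theorems to treat (a) for a single integral linear form. For several integral forms $\ell_i$, counting its lattice points gives the weight $\prod(\ell_i+1)$ rather than $\prod\ell_i$.

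### What is new

1. **The proof.** We measure the fibres of the lift by volume. This gives exactly the weight $\prod \ell_i$, for arbitrary real forms, whether the fibre is open or closed. Both parts of the theorem then follow from one tiling and its reflection. No Eulerian polynomials, expansion of the weight, change of denominator or approximation are needed. The only series we sum is the geometric series.

2. **A stronger statement.** Part (b) holds for all nonnegative forms, and so does the second monotonicity theorem of [2] (Section 3).

The class in (b) is strictly larger than $S_P$ in general. Take $P=[-1,1]^2$ and $w=(x_1^2+x_2^2-x_3^2)^2$. If $w$ were in $S_P$, every summand would vanish on the unit circle at height $1$. But a nonzero linear form has at most two zeros on that circle.

The tools have earlier sources. Tiling by parallelepipeds is Stanley's method [14]. The use of a generic direction and its opposite follows Beck and Sottile [5] and Köppe and Verdoolaege [12]. Jochemko and Sanyal [11] applied such decompositions to general translation-invariant valuations. Sums of volumes of lattice slices are Barvinok's intermediate sums [4, 3]. Identity (6) below is the known weighted reciprocity law [6, 9]. We assume none of these results.

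## 2. Proof of Theorem 1

We use the textbook fact that a cone can be triangulated without new generators. Precisely, let $K$ be generated by finitely many vectors of the same positive height. A *dissection* of $K$ is a family of cones that cover $K$, have pairwise disjoint relative interiors, and are each spanned by $\dim K$ linearly independent generators. Dissections exist; the appendix recalls a proof.

In Steps 1–3, let $w=\ell_1\cdots\ell_m$, where each linear form $\ell_i$ is nonnegative on $C$. If some $\ell_i$ vanishes identically on $C$, all the weighted sums are zero. So we may assume that every $\ell_i$ is positive on $C^\circ$.

### Step 1. Lift

Define
$$K=\{(x,y)\in C\times\mathbb R^m:\ 0\le y_i\le\ell_i(x)\text{ for all } i\},\qquad \operatorname{ht}(x,y)=\operatorname{ht}x.$$
This cone has dimension $D$, and $K^\circ$ is given by $x\in C^\circ$ and $0<y_i<\ell_i(x)$.

*The cone $K$ is generated by finitely many vectors of height $q$ in the group $G=\mathbb Z^{d+1}\times\mathbb R^m$.* Indeed, its points are
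$$(x,\ \theta_1\ell_1(x),\dots,\theta_m\ell_m(x)),\qquad x\in C,\quad\theta\in[0,1]^m.$$
This expression is linear in $x$ and affine in $\theta$. So to generate $K$ it suffices to take $\theta\in\{0,1\}^m$ and $x=(qp,q)$ with $p$ a vertex of $P$.

For a convex set $A\subset\mathbb R^{d+1}\times\mathbb R^m$ that is bounded or contained in $K$, put
$$\mu_A(t)=\sum_{x\in\mathbb Z^{d+1}}\operatorname{vol}_m\{y:(x,y)\in A\}\;t^{\operatorname{ht}x}.$$
(When $m=0$, a point has volume $1$.) The coefficients of $\mu_A$ are nonnegative and additive in $A$. Since volume is invariant under translation and reflection, for bounded $A$ and $g\in G$ we have
$$\mu_{g+A}(t)=t^{\operatorname{ht}g}\mu_A(t),\qquad \mu_{g-A}(t)=t^{\operatorname{ht}g}\mu_A(1/t).\tag{2}$$
The fibres of $K$ and of $K^\circ$ are boxes of volume $w(x)$, so
$$\mu_K(t)=\sum_{x\in C\cap\mathbb Z^{d+1}}w(x)t^{\operatorname{ht}x},\qquad \mu_{K^\circ}(t)=\sum_{x\in C^\circ\cap\mathbb Z^{d+1}}w(x)t^{\operatorname{ht}x}.\tag{3}$$

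### Step 2. Tile

Choose a dissection of $K$, and a point $\xi\in K^\circ$ that is *generic*: it lies in the span of no facet of any cone of the dissection. For each such cone $\sigma=\operatorname{cone}(g_1,\dots,g_D)$, write $\xi=\sum\xi_jg_j$. All $\xi_j$ are nonzero. Let $I_j=[0,1)$ if $\xi_j>0$, and $I_j=(0,1]$ if $\xi_j<0$. Put
$$\Pi_\sigma=\sum_j I_j\,g_j,\qquad N_\sigma=\sum_j\mathbb N\,g_j,\qquad s_\sigma=\sum_j g_j.$$
We claim that
$$K=\bigsqcup_\sigma\ \bigsqcup_{n\in N_\sigma}(n+\Pi_\sigma),\qquad K^\circ=\bigsqcup_\sigma\ \bigsqcup_{n\in N_\sigma}(n+s_\sigma-\Pi_\sigma).\tag{4}$$

Fix $z\in\operatorname{span}K$, and let $\varepsilon>0$ be sufficiently small. Since $K$ is a closed convex cone and $\xi\in K^\circ$,
$$z\in K\iff z+\varepsilon\xi\in K,\qquad z\in K^\circ\iff z-\varepsilon\xi\in K.$$
By genericity, $z\pm\varepsilon\xi$ lies on the boundary of no $\sigma$. So it is either outside $K$ or in $\sigma^\circ$ for exactly one $\sigma$. Finally, in the coordinates $z=\sum z_jg_j$ of a given $\sigma$,
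$$z_j+\varepsilon\xi_j>0\iff z_j\in\mathbb N+I_j,\qquad z_j-\varepsilon\xi_j>0\iff z_j\in\mathbb N+1-I_j.$$
The integer translates of a half-open unit interval are disjoint, so (4) follows.

### Step 3. Measure

Apply $\mu$ to (4); only finitely many tiles meet each height. Use (2), (3), $\operatorname{ht}s_\sigma=qD$, and the geometric series
$$\sum_{n\in N_\sigma}t^{\operatorname{ht}n}=(1-t^q)^{-D}.$$
The first tiling gives
$$h_{P,w}(t)=\sum_\sigma\mu_{\Pi_\sigma}(t).\tag{5}$$
The right side is a polynomial whose coefficients are sums of volumes. Its degree is less than $qD$, because $\operatorname{ht}\xi>0$ forces some $I_j=[0,1)$ for each $\sigma$. Since $h_{P,w}$ is linear in $w$, **this proves (a).**

The second tiling gives $(1-t^q)^D\mu_{K^\circ}(t)=t^{qD}\sum_\sigma\mu_{\Pi_\sigma}(1/t)$. By (3) and (5), this says
$$h_{P,w}(1/t)=(t^{-q}-1)^D\sum_{x\in C^\circ\cap\mathbb Z^{d+1}}w(x)\,t^{\operatorname{ht}x}.\tag{6}$$

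### Step 4. Arbitrary forms

Every linear form $\ell$ is a difference of two that are nonnegative on $C$, namely $\ell+c\operatorname{ht}$ and $c\operatorname{ht}$ for large $c$. So the products treated above span all forms of degree $m$. By linearity, for every such form $w$, the series $h_{P,w}$ is a polynomial of degree less than $qD$ and satisfies (6).

Now let $w\ge0$ on $C$, and let $0<t<1$. The sums in (1) and (6) converge, since their coefficients grow polynomially, and all their terms are nonnegative. Hence $h_{P,w}(t)\ge0$ and $h_{P,w}(1/t)\ge0$. The values at $0$ and $1$ are nonnegative by continuity. **This proves (b).** ∎

## 3. Monotonicity

Write $f\preceq g$ if $g-f$ has nonnegative coefficients.

**Theorem 2.** *Let $P\subseteq Q$ be nonempty rational polytopes, and let $w$ be a form of degree $m$. Define $h_{P,w}$ and $h_{Q,w}$ using a common $q$ for which $qP$ and $qQ$ have integer vertices.*

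*(a) If $w$ is a nonnegative linear combination of products of $m$ linear forms, each factor nonnegative on $C_Q$, then $h_{P,w}\preceq h_{Q,w}$.*

*(b) If $\dim P=\dim Q$ and $w\ge0$ on $C_Q$, then $h_{P,w}(t)\le h_{Q,w}(t)$ for all $t\ge0$.*

If $\delta$ is the denominator of $P$, then
$$h_{P,w}=(1+t^\delta+\dots+t^{q-\delta})^{\dim P+m+1}\,h^*_{P,w}.$$
So (a) is [2, Theorem 2.8], which generalizes Stanley's monotonicity theorem [13]. Part (b) extends [2, Theorem 2.9] from $S_Q$ to all nonnegative forms. The case of empty $P$ in [2] is Theorem 1.

*Proof of (b).* Equal dimensions give $C_P^\circ\subseteq C_Q^\circ$ and the same exponent $D$ for both polytopes. For $0<t<1$, compare the sums in (1) term by term, and likewise those in (6). Continuity handles $0$ and $1$.

*Proof of (a).* Let $K$ be any cone generated by a nonempty finite set of vectors of height $q$ in $G$. Step 2 and the summation in Step 3 apply to it unchanged. For every dissection and every generic $\xi\in K^\circ$, they give
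$$H_K:=(1-t^q)^{\dim K}\mu_K=\sum_\sigma\mu_{\Pi_\sigma}.$$
We claim that $H_K\preceq H_L$ whenever $K\subseteq L$ are two such cones. Adding the generators of $L$ one at a time, we may assume that $L=K+\mathbb R_{\ge0}u$, with $u\in G$ of height $q$.

- If $u\notin\operatorname{span}K$, dissect $L$ by the cones $\sigma+\mathbb R_{\ge0}u$ and use the generic point $\xi+u$. Each $\Pi_\sigma$ is replaced by the larger set $\Pi_\sigma+[0,1)u$.
- If $u\in\operatorname{span}K$, take a dissection of $L$ that contains a dissection of $K$ (see the appendix). Choose $\xi\in K^\circ\subseteq L^\circ$ generic for it. The sum for $H_K$ is then part of the sum for $H_L$.

This proves the claim.

By linearity it suffices to treat $w=\ell_1\cdots\ell_m$. If some $\ell_i$ vanishes identically on $C_P$, then $h_{P,w}=0$ and Theorem 1(a) applies. Otherwise the lifts from Step 1 satisfy $K_P\subseteq K_Q$, and
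$$h_{P,w}=H_{K_P}\preceq H_{K_Q}=h_{Q,w}.\qquad ∎$$

## Appendix. Dissections

For completeness we prove the standard fact used above. The construction is the placing triangulation [8, Section 4.3].

**Lemma.** *Let $v_1,\dots,v_n$ have the same positive height. Then $K=\operatorname{cone}(v_1,\dots,v_n)$ has a dissection. It can be chosen to contain a dissection of each cone $\operatorname{cone}(v_1,\dots,v_k)$ that has the same dimension as $K$.*

*Proof.* The representations $z=\sum\lambda_jv_j$, $\lambda_j\ge0$, of a point $z\in K$ form a compact set. Minimizing $\lambda_n$, then $\lambda_{n-1}$, and so on, selects a unique *least* one.

Call $J\subseteq\{1,\dots,n\}$ *bad* if there is a nonzero relation $\sum a_jv_j=0$ whose last nonzero coefficient is negative and whose negative coefficients all have indices in $J$. Call $J$ *good* otherwise. A representation $\lambda$ is least exactly when its support is good. Indeed, a smaller representation $\lambda'$ gives such a relation $a=\lambda'-\lambda$, and such a relation $a$ gives the smaller representation $\lambda+\varepsilon a$.

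A good set indexes linearly independent vectors, since a relation supported on it could be taken with either sign. Consider the cones spanned by good sets of size $\dim K$. Their relative interiors are disjoint, because least representations are unique. Their union is closed and contains all of $K$ outside finitely many cones of lower dimension, so it equals $K$.

Finally, if $J\subseteq\{1,\dots,k\}$, any relation showing that $J$ is bad has its last nonzero coefficient in $J$, so it involves only $v_1,\dots,v_k$. Thus $J$ is good for the shorter list exactly when it is good for the full list. This gives the second assertion. ∎
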